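\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lk}{lk}

\newtheorem*{thmMain}{Main Theorem}
\newtheorem*{corMain}{Corollary for the Jones Polynomial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Multi-variable HOMFLYPT polynomials]
{On the non-existence of a multi-variable HOMFLYPT polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
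The Alexander-Conway polynomial has a version with one variable for each
component of a link. We prove that the Jones and HOMFLYPT polynomials have
none. Outside the Alexander case, an invariant that depends analytically on the
colors of the components, and obeys the HOMFLYPT relation at same-color
crossings, is the ordinary HOMFLYPT polynomial times a factor determined by the
colors and the linking numbers. No relation is assumed at crossings of different
colors, and no state model is assumed. The same rigidity holds for the generic
Kauffman polynomial and for the quantum invariants of all simple Lie algebras.
The proof compares an ideal in a category of labelled tangles with the order of
vanishing along the diagonal of the color space.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected open set $U\subset\C^m$, whose points will be called
\emph{colors}. Links are oriented and nonempty, and a \emph{colored link} is a
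link with a color on each component. Let $F$ be a complex valued isotopy
invariant of colored links. For a link $L=L_1\cup\dots\cup L_\mu$, write
$F_L(t_1,\dots,t_\mu)$ for the value of $F$ when $L_i$ has color $t_i$. We call
$F$ \emph{analytic} if every $F_L$ is holomorphic on $U^\mu$. Colors may
coincide, so this is a condition on the diagonals of $U^\mu$ too. The array of
linking numbers $\ell_{ij}=\lk(L_i,L_j)$, $i<j$, is denoted by $\lk(L)$.

The HOMFLYPT polynomial $P_L(a,z)$ \cite{F+,PT} equals $1$ on the unknot $O$ and
satisfies $a^{-1}P_{L_+}-aP_{L_-}=zP_{L_0}$ for every skein triple. A crossing
of a colored link can be smoothed only when its two strands have the same color.
So the colored form of this relation is
\[
a(t)^{-1}F(L_+)-a(t)F(L_-)=z(t)F(L_0),
\tag{I}
\]
required whenever both strands at the crossing have one color $t$. Here $a$ and
$z$ are nowhere vanishing holomorphic functions on $U$.

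For $a=1$, $z=t-t^{-1}$ and $U=\C\setminus\{0,\pm1\}$, relation (I) has a famous
analytic solution. It is Conway's potential function \cite{C,H}, the normalized
multi-variable Alexander polynomial. Whether the Jones polynomial \cite{Jo} and
the HOMFLYPT polynomial have a similar refinement is a question that goes back
to the years following their discovery. Hoste and Przytycki \cite{HP} and Hoste
and Kidwell \cite{HK} constructed such refinements for a restricted class of
two-colored links. Aicardi \cite{A} found a skein invariant of all colored
links, but it sees the colors only through the partition of the components that
they define. Invariants with a true variable on each component were built from
quantum groups at roots of unity \cite{ADO} and from Lie superalgebras
\cite{GP}. Like the Alexander polynomial, these vanish on split links.

We answer the question in the negative.

\begin{thmMain}
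Let $F$ be an analytic invariant of colored links which satisfies
\textup{(I)}. Suppose that $a(t_0)^2\neq1$ for some color $t_0$. Then there are
holomorphic functions $\Phi_\ell$ on $U^\mu$, one for each $\mu\ge1$ and each
integer array $\ell=(\ell_{ij})_{1\le i<j\le\mu}$, such that
\[
F_L(t_1,\dots,t_\mu)
=P_L\bigl(a(t_0),z(t_0)\bigr)\cdot\Phi_{\lk(L)}(t_1,\dots,t_\mu)
\]
for every link $L$.

If moreover $F$ is not zero, then either $a$ and $z$ are constant, or
$z^2=(a^{-1}-a)^2$ identically.
\end{thmMain}

The second alternative is the trivial specialization $P_L=(\pm1)^{\mu-1}$. Four
comments on the statement are in order.

(A) Nothing is assumed about crossings of different colors. In the skein
characterizations of the potential function by Murakami \cite{M} and Jiang
\cite{J}, such crossings are controlled by explicit relations on two and three
strings. We do not assume that any such relation exists, nor that $F$ comes from
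an $R$-matrix, nor that $F$ is multiplicative.

(B) The factor $\Phi$ is needed. Let $a,z$ be constant, and let $b(s,t)$ be
holomorphic and symmetric with $b(t,t)=0$. Then
$P_L\cdot\exp\sum_{i<j}\ell_{ij}\,b(t_i,t_j)$ satisfies (I), and so do linear
combinations of these invariants.

(C) Since $m$ is arbitrary, each component may carry several variables, for
instance its own pair $(a_i,z_i)$.

(D) Analyticity cannot be weakened to continuity, see
Remark~\ref{rem:continuous}. Polynomial invariants are of course covered, and so
are rational ones, see Remark~\ref{rem:rational}.

The contrast with the Alexander polynomial is sharpest for the one-variable
specializations.

\begin{corMain}
Let $r\ge2$ be an integer and $U\subset\C\setminus\{0,\pm1\}$. The only analytic
invariant satisfying
\[
t^{-r}F(L_+)-t^{r}F(L_-)=(t-t^{-1})F(L_0)
\]
at all crossings of a color $t$ with itself is $F=0$.
\end{corMain}

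The case $r=2$ is the relation of the Jones polynomial. For $r=1$ the constant
$1$ is a solution, and for $r=0$ the potential function is one.

The Main Theorem is a case of a rigidity theorem for a wider class of skein
relations. We state that theorem in Section~\ref{sec:twist}, with its
consequences for the Kauffman polynomial and for quantum invariants.
Section~\ref{sec:tangles} introduces a category of labelled tangles and an ideal
$J$ in it. The central step, in Section~\ref{sec:vanishing}, is that $F$
vanishes to order $N$ on $J^N$. Section~\ref{sec:rigidity} shows that modulo
$J^N$ a change of color amounts to tensoring with an invertible object, which
can only detect linking numbers. The Main Theorem follows in
Section~\ref{sec:main}.

\section{Twist relations}
\label{sec:twist}

Consider two vertical strands with opposite orientations. Let $\tau$ be their
full twist with two positive crossings. Let $e$ be the crossingless tangle with
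the same oriented ends that consists of a cap and a cup. We write $L_T$ for a
colored link which agrees with a tangle $T$ inside a given ball, the part
outside the ball being fixed.

\begin{defn}
Let $p_0,\dots,p_s$ be holomorphic functions near $t_0\in U$. An invariant $F$
obeys the \emph{twist relation} $e=\sum_kp_k\tau^k$ if
\[
F(L_e)=\sum_{k=0}^s p_k(t)\,F(L_{\tau^k})
\tag{T}
\]
whenever all strands in the ball have the same color $t$, and $t$ is near $t_0$.
The number $\delta=\sum_kp_k(t_0)$ is the \emph{loop value} of the relation.
\end{defn}

\begin{exam}
\label{exam:homfly}
Changing one crossing of $\tau$ gives $\tau^0$, and smoothing it gives $e$. So
(I) implies the twist relation $e=z^{-1}(a^{-1}\tau-a\tau^0)$. Its loop value is
$(a(t_0)^{-1}-a(t_0))/z(t_0)$.
\end{exam}

Let $L^0$ be the link $L$ with every component colored $t_0$, and let $H$ be the
positive Hopf link. Split union is written $\sqcup$, and $F$ is called
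\emph{multiplicative} if $F(L\sqcup L')=F(L)F(L')$ always holds.

\begin{thm}
\label{thm:rigidity}
Let $F$ be an analytic invariant which obeys a twist relation near $t_0$ with
loop value $\delta\neq0$.

\textup{(1)} Suppose there is an invariant $f$ of uncolored links such that
\[
F(M\sqcup L^0)=f(L)\,F(M\sqcup O^0)
\]
for all links $L$ and all colored links $M$. Then $F_L=f(L)\cdot\Phi_{\lk(L)}$
for some holomorphic functions $\Phi_\ell$.

\textup{(2)} Suppose $F$ is multiplicative and $F(H^0)\neq0$. Then, as
meromorphic functions,
\[
F_L(t_1,\dots,t_\mu)
=F(L^0)\prod_{i<j}\left(\frac{F_H(t_i,t_j)}{F(H^0)}\right)^{\ell_{ij}}.
\]
\end{thm}

Sections \ref{sec:tangles}--\ref{sec:rigidity} are devoted to the proof. We
first draw two consequences.

Let $\mathfrak g$ be a complex simple Lie algebra, let $q\in\C^\times$ not be a
root of unity, and let $V$ be a finite-dimensional simple
$U_q(\mathfrak g)$-module of type one. The Reshetikhin--Turaev functor
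\cite{RT}, corrected by the writhe of the diagram, gives an invariant
$Q^{\mathfrak g,V}$ of unframed links. By a \emph{local relation} of a link
invariant $Q$ we mean an identity $\sum_kc_kQ(L_{T_k})=0$, with constants $c_k$
and nonempty tangles $T_k$, that holds whatever lies outside the ball.

\begin{cor}
\label{cor:quantum}
Let $Q$ be $Q^{\mathfrak g,V}$, or the Kauffman polynomial \cite{K} at generic
values of its variables. Let $F$ be an analytic invariant which satisfies the
local relations of $Q$ whenever all strands in the ball have the same color.
Then $F_L=Q(L)\cdot\Phi_{\lk(L)}$ for some holomorphic functions $\Phi_\ell$.
\end{cor}

\begin{proof}
The tangle $\tau$ acts on a summand of $V\otimes V^*$ of highest weight $\nu$ by
the scalar $q^{\pm(\nu,\nu+2\rho)}$. This equals $1$ only for $\nu=0$, and the
trivial summand occurs once. So the projection onto that summand is $p(\tau)$,
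for a polynomial $p$ with $p(1)=1$. Hence $e=(\dim_qV)\,p(\tau)$ is a local
relation of $Q^{\mathfrak g,V}$, and its loop value $\dim_qV$ is not zero. For
the Kauffman polynomial the same argument applies in the three-dimensional skein
algebra on two strings. For generic values of the variables, $1$ is a simple
eigenvalue of $\tau$ there, with eigenvector $e$, and $e^2\ne0$.

In both cases $Q(O)\,Q(M\sqcup L)=Q(L)\,Q(M\sqcup O)$. This is a local relation,
in a ball that contains $L$. Now apply Theorem~\ref{thm:rigidity}(1) with
$f=Q/Q(O)$.
\end{proof}

For invariants given by matrices, no skein relation has to be assumed. An
\emph{analytic vertex model} is a monoidal functor from unframed colored tangles
to finite-dimensional vector spaces, of the following kind. It assigns a fixed
space $V$ to each upward point and $V^*$ to each downward point, and the matrices
of crossings, cups and caps are holomorphic in the colors.

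\begin{cor}
\label{cor:vertex}
Let $F$ come from an analytic vertex model. Suppose that, for one color $t_0$,
the number $1$ is a simple root of the characteristic polynomial of $\tau$ on
$V\otimes V^*$. Then $F_L=F(L^0)\cdot\Phi_{\lk(L)}$. In particular this holds if
the model at $t_0$ is that of $Q^{\mathfrak g,V}$.
\end{cor}

\begin{proof}
For each color $t$, the cup and the cap are a right and a left eigenvector of
$\tau$ for the eigenvalue $1$. Write the characteristic polynomial as
$(y-1)p_t(y)$. For $t$ near $t_0$ we have $p_t(1)\neq0$, and $p_t(\tau)/p_t(1)$
is the spectral projection for the simple eigenvalue $1$. The two eigenvectors
then have nonzero pairing $\delta(t)=F_O(t)$, and
$e=\delta(t)p_t(\tau)/p_t(1)$. As $F$ is multiplicative,
Theorem~\ref{thm:rigidity}(1) applies with $f(L)=F(L^0)/\delta(t_0)$.
\end{proof}

\section{Labelled tangles}
\label{sec:tangles}

From here to the end of Section~\ref{sec:rigidity}, $F$ is an analytic invariant
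obeying (T), with $\delta\neq0$. We use the graphical calculus of ribbon
categories as in \cite[Chapter~I]{T}.

\subsection{Two skein categories}

Fix $n\ge1$. Let $\varepsilon_1,\dots,\varepsilon_n$ be $m$-tuples of
indeterminates, and put $\varepsilon_0=0$. Let
$R=\C[[\varepsilon_1,\dots,\varepsilon_n]]$, with maximal ideal $\fm$. A
\emph{labelled tangle} is an oriented unframed tangle in
$\mathbb R^2\times[0,1]$, up to isotopy, with a label from $\{0,1,\dots,n\}$ on
each component. The label $i$ stands for the color $t_0+\varepsilon_i$.

\begin{defn}
Let $\cC$ be the category whose objects are finite sequences of oriented labelled
points, and whose morphisms are $R$-linear combinations of labelled tangles,
modulo the relations
\[
e=\sum_kp_k(t_0+\varepsilon_i)\,\tau^k
\]
in any ball where all strands have the same label $i$.

Let $\cH$ be the analogous $\C$-linear category of unlabelled tangles, modulo
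$e=\sum_kp_k(t_0)\tau^k$. Let $\Pi:\cC\to\cH$ be the functor that erases the
labels and sets all $\varepsilon_i=0$. Its kernel is denoted by $J$.
\end{defn}

Both categories are ribbon categories, and $\Pi$ respects this structure. The
unit object $\one$ is the empty sequence. We write $X_i$ for the upward point
with label $i$, and $X=\Pi(X_i)$. Let $J^N$ be the span of the composites of $N$
morphisms from $J$. Like $J$, it is closed under composition and tensor product
with arbitrary morphisms.

Taylor expansion at $(t_0,\dots,t_0)$ assigns to each labelled link $L$ a series
$F(L)\in R$. Give the empty link the value $0$. By (T) we obtain an $R$-linear
map
\[
F:\End_\cC(\one)\to R .
\]

\begin{lem}
\label{lem:scalar}
For $T\in\End_\cC(X_0)$, with closure $\widehat T\in\End_\cC(\one)$, we have
$\delta\,T=\widehat T\cdot\id_{X_0}$. In particular
$O^0\cdot\id_{X_0}=\delta\id_{X_0}$.
\end{lem}

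\begin{proof}
Bend $T$ into a morphism $v:\one\to X_0\otimes X_0^*$. A full rotation about the
vertical axis shows that $\tau v=v$. Hence
$ev=\sum_kp_k(t_0)\tau^kv=\delta v$. But $ev$ is $\widehat T$ times the cup.
\end{proof}

\subsection{Cutting}

The \emph{content} of an object of $\cC$ is the vector in $\mathbb Z^{n+1}$ which
records, for each label, the number of upward points minus the number of
downward points. There are no tangles between objects of different content. Call
a tangle a \emph{cut} if it has no closed component and no arc joining the bottom
to the top. Thus a cut consists of \emph{upper arcs} and \emph{lower arcs}, which
may be linked with each other.

\begin{lem}
\label{lem:cut}
If $A$ has content zero, then $\id_A$ is an $R$-linear combination of cuts.
\end{lem}

\begin{proof}
A braid gives an isomorphism from $A$ to a tensor product of objects
$X_i\otimes X_i^*$. Tensor products of cuts are cuts, and so are conjugates of
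cuts by braids. So we may assume $A=X_i\otimes X_i^*$. Turn the defining relation
for the label $i$ through a right angle. Then $e$ becomes $\id_A$, and each
$\tau^k$ becomes an upper arc clasped $k$ times with a lower arc.
\end{proof}

\begin{lem}
\label{lem:full}
If $A$ and $B$ have the same content, then every morphism $\Pi(A)\to\Pi(B)$ in
$\cH$ is the image of a morphism $A\to B$ in $\cC$.
\end{lem}

\begin{proof}
By duality we may assume that $A=\one$ and that $B$ has content zero. Write
$\id_B=\sum_\gamma c_\gamma S_\gamma$ with cuts $S_\gamma$. For an unlabelled
tangle $g:\one\to\Pi(B)$ we get
$g=\sum_\gamma c_\gamma(0)\,\Pi(S_\gamma)\circ g$. The only components of
$\Pi(S_\gamma)\circ g$ that reach the boundary are the upper arcs of $S_\gamma$.
Restore their labels, and give all the closed components the label $0$. This
produces a lift of $g$.
\end{proof}

\section{A vanishing lemma}
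\label{sec:vanishing}

It is immediate that $F$ maps $J$ into $\fm$. But $F$ is only a linear
functional, not a functor, so this by itself says nothing more about $J^2$. The
next lemma is the step where the regularity of $F$ on the diagonals is used. It
plays the part of the theorem of Birman and Lin \cite{BL} in the theory of finite
type invariants. In the proof, the strands of a relation receive independent
variables which are identified afterwards, as in Jiang's treatment of the
potential function \cite[Section~4]{J}. Cuts allow us to give independent
variables even to different portions of one component.

\begin{lem}
\label{lem:vanishing}
If $x\in\End_\cC(\one)$ lies in $J^N$, then $F(x)\in\fm^N$.
\end{lem}

\begin{proof}
We may assume $x=g_1\circ\dots\circ g_N$, where $g_c:A_c\to A_{c-1}$ lies in $J$
and $A_0=A_N=\one$. We may also assume that every $A_c$ has content zero, since
otherwise $x=0$. Represent each $g_c$ by a fixed $R$-linear combination of
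labelled tangles. Applying Lemma~\ref{lem:cut} to $A_1,\dots,A_{N-1}$, we write
$x$ as an $R$-linear combination of elements
\[
y=g_1\circ S_1\circ g_2\circ S_2\circ\dots\circ S_{N-1}\circ g_N
\]
in which the $S_c$ are cuts. It suffices to prove $F(y)\in\fm^N$.

Expand $y$ by choosing one tangle from each $g_c$. No strand passes through a
cut. So each resulting link is a union of $N$ sublinks, possibly empty, which we
call its \emph{layers}. The $c$-th layer consists of the tangle chosen from
$g_c$, the lower arcs of $S_{c-1}$, and the upper arcs of $S_c$.

Take $N$ independent copies $\varepsilon^{(1)},\dots,\varepsilon^{(N)}$ of the
set of variables $\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)$. In the $c$-th
layer, give each component with label $i$ the color $t_0+\varepsilon_i^{(c)}$,
where $\varepsilon_0^{(c)}=0$. In the coefficients of $g_c$, replace
$\varepsilon$ by $\varepsilon^{(c)}$. Now apply $F$ to each link, take Taylor
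series, and add up the terms. The result is a series
\[
\Psi\in\C[[\varepsilon^{(1)},\dots,\varepsilon^{(N)}]]
\quad\text{with}\quad
\Psi(\varepsilon,\dots,\varepsilon)=F(y).
\]

Fix $c$ and set $\varepsilon^{(c)}=0$. The ball occupied by $g_c$ now contains
the combination obtained from $g_c$ by erasing the labels and setting
$\varepsilon=0$, with every strand colored $t_0$. Since $\Pi(g_c)=0$, this is a
$\C$-linear combination of instances of the twist relation at $t_0$. The
invariant $F$ obeys that relation whatever the colors of the other layers. Hence
$\Psi$ vanishes when $\varepsilon^{(c)}=0$.

Therefore each monomial of $\Psi$ contains a variable from each of the $N$
disjoint sets $\varepsilon^{(c)}$. So it has degree at least $N$, and
$F(y)\in\fm^N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rigidity}}
\label{sec:rigidity}

Fix $N\ge1$. By Lemma~\ref{lem:vanishing}, $F$ induces a map from the
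endomorphisms of $\one$ in the ribbon category $\cC/J^N$ to $R/\fm^N$.

\subsection{The empty link}

Let $\iota=\delta^{-1}O^0\in\End(\one)$. By Lemma~\ref{lem:scalar}, $\iota$ is an
idempotent and $\Pi(\iota)\id_X=\id_X$. Thus $(1-\iota)\id_{X_i}$ is an
idempotent lying in $J$, so it is zero in $\cC/J^N$. It follows that $\iota T=T$
in $\cC/J^N$ for every nonempty labelled tangle $T$. The same holds in $\cH$.

Impose the relation $\iota=1$ in $\cC/J^N$ and in $\cH$. By what we have just
seen, this only kills the scalar multiples of $1-\iota$. Then adjoin the images
of all idempotents. We obtain ribbon categories $\cD$ and $\cH'$, and a ribbon
functor $\Pi:\cD\to\cH'$ whose kernel is nilpotent. Let $\Lambda$ be the
commutative $R$-algebra $\End_\cD(\one)$, and let $[L]\in\Lambda$ be the class of
a labelled link $L$. The product in $\Lambda$ is split union. The formula
$\widetilde F(x)=F(\iota x)$ defines an $R$-linear map
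\[
\widetilde F:\Lambda\to R/\fm^N,
\]
and $\widetilde F([L])\equiv F(L)$ for every nonempty $L$.

\subsection{Changing the color}

A summand of an object of $\cC$ is given the content of that object. Then
Lemma~\ref{lem:full} remains true for $\Pi:\cD\to\cH'$. We use it together with
the following standard observation.
\begin{itemize}
\item[$(*)$] If $g$ is a morphism of $\cD$ between objects of the same content,
and $\Pi(g)$ is invertible, then $g$ is invertible.
\end{itemize}
Indeed, if $h$ lifts $\Pi(g)^{-1}$, then $gh$ and $hg$ differ from the identity
by nilpotent endomorphisms.

\begin{lem}
\label{lem:G}
For each $i$ there is an object $G_i$ of $\cD$ such that
\[
X_i\cong G_i\otimes X_0,\qquad G_i\otimes G_i^*\cong\one,\qquad \dim G_i=1 .
\]
\end{lem}

\begin{proof}
In $\cH'$ a loop equals $\delta$. So $\delta^{-1}e$ is an idempotent of
$X\otimes X^*$ whose image is isomorphic to $\one$. By Lemma~\ref{lem:full}, the
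ring homomorphism
\[
\End_\cD(X_i\otimes X_0^*)\to\End_{\cH'}(X\otimes X^*)
\]
is surjective. Its kernel is nilpotent, so $\delta^{-1}e$ lifts to an idempotent.
Let $G_i$ be the image of this idempotent. Then $\Pi(G_i)\cong\one$.

The objects $X_i$ and $G_i\otimes X_0$ have the same content, and their images in
$\cH'$ are isomorphic. An isomorphism between the images lifts by
Lemma~\ref{lem:full}, and the lift is invertible by $(*)$. The object
$G_i\otimes G_i^*$ has content zero, and the coevaluation
$\one\to G_i\otimes G_i^*$ becomes invertible in $\cH'$. So it is invertible too.

Finally let $d=\dim G_i\in\Lambda$. Then $d^2=\dim(G_i\otimes G_i^*)=1$. Since
$\Pi(d)=1$, the element $d+1$ is a unit, and so $d=1$.
\end{proof}

\begin{prop}
\label{prop:formula}
There are units $w_{ij}\in\Lambda$, $1\le i<j\le n$, with the following property.
Let $L$ be a link whose components carry distinct labels from $\{1,\dots,n\}$,
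and let $\ell_{ij}$ be the linking number of the components labelled $i$ and $j$.
Then
\[
[L]=[L^0]\cdot\prod_{i<j}w_{ij}^{\ell_{ij}},
\]
where the product is over the labels that occur in $L$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:G}, tensoring with $G_i$ is a $\Lambda$-linear self-equivalence
of $\cD$. Every endomorphism of $X_0$ is a $\Lambda$-multiple of the identity, by
Lemma~\ref{lem:scalar}. Hence the same is true of $G_i\otimes X_0$, and also of
$G_i\otimes G_j$. In particular there are units $u_i,v_{ij},c_i\in\Lambda$ such
that
\begin{itemize}
\item the double braiding on $G_i\otimes X_0$ is $u_i$;
\item the double braiding on $G_i\otimes G_j$ is $v_{ij}$;
\item the braiding on $G_i\otimes G_i$ is $c_i$.
\end{itemize}
So a positive crossing of $G_i$ with $X_0$, $G_j$ or $G_i$ equals the negative
one multiplied by $u_i$, $v_{ij}$ or $c_i^2$, respectively. A positive curl on
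$G_i$ equals $c_i\dim G_i=c_i$. Unknotting by crossing changes, we see that a
knot diagram of writhe $k$, colored by $G_i$, has the value $c_i^k$.

Draw $L$ so that each component has writhe zero, and use the blackboard framing.
The value of a framed link in a ribbon category depends only on the isomorphism
classes of the objects on its components. So we may replace each $X_i$ by
$G_i\otimes X_0$. Thus $[L]$ is the value of the link formed by $L^0$ together
with a parallel copy $L_i'$ of each component, colored by $G_i$. For $j\neq i$,
the knot $L_i'$ has linking number $\ell_{ij}$ with $L_j'$ and with the $j$-th
component of $L^0$. It has linking number zero with the $i$-th component of
$L^0$.

Lift the knots $L_i'$ off the rest of the diagram, one after another, by changing
crossings. This produces the factor
\[
\prod_i\prod_{j\neq i}u_i^{\ell_{ij}}\cdot\prod_{i<j}v_{ij}^{\ell_{ij}} .
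\]
What remains is the split union of $L^0$ and the knots $L_i'$. Each $L_i'$ has
writhe zero, and so has the value $1$. The formula follows, with
$w_{ij}=u_iu_jv_{ij}$.
\end{proof}

\subsection{End of the proof}

Let $L$ have $\mu$ components and $\lk(L)=\ell$. Take $n=\mu$ and give $L_i$ the
label $i$, so that $F(L)\in R$ is the Taylor series of $F_L$ at
$(t_0,\dots,t_0)$. Put $\lambda_\ell=\prod w_{ij}^{\ell_{ij}}$.

(1) The element $\iota\lambda_\ell$ is an $R$-linear combination of nonempty
labelled links $M$. So Proposition~\ref{prop:formula} and the hypothesis on $f$
give
\[
F(L)\equiv\widetilde F(\lambda_\ell[L^0])
\equiv f(L)\,\widetilde F(\lambda_\ell[O^0]) \pmod{\fm^N}.
\]
The last factor depends only on $\ell$ and $N$. Hence
$f(L')F(L)\equiv f(L)F(L')$ for every $\mu$-component link $L'$ with
$\lk(L')=\ell$. Also $F(L)\equiv0$ if $f(L)=0$. These congruences hold for every
$N$, and $U^\mu$ is connected. So by the identity theorem
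\[
f(L')\,F_L=f(L)\,F_{L'}\quad\text{on }U^\mu,
\]
and $F_L=0$ if $f(L)=0$. If some $L'$ with $\lk(L')=\ell$ has $f(L')\neq0$, put
$\Phi_\ell=F_{L'}/f(L')$. Otherwise put $\Phi_\ell=0$.

(2) By Lemma~\ref{lem:scalar}, $F(H^0)F(O^0)=\delta F(H^0)$. So $F(O^0)=\delta$
and $\widetilde F(1)=1$. Hence $\widetilde F$ is a ring homomorphism, and
\[
F(L)\equiv F(L^0)\prod_{i<j}\widetilde F(w_{ij})^{\ell_{ij}} \pmod{\fm^N}.
\]
The same formula for the Hopf link with labels $i,j$ shows that
$\widetilde F(w_{ij})$ is the class of
$F_H(t_0+\varepsilon_i,t_0+\varepsilon_j)/F(H^0)$. Since $N$ is arbitrary, the
identity theorem finishes the proof.
\qed

\section{Proof of the Main Theorem}
\label{sec:main}

Write $a_0=a(t_0)$ and $z_0=z(t_0)$. By Example~\ref{exam:homfly}, $F$ obeys a
twist relation, and its loop value is nonzero because $a_0^2\neq1$.

Recall that the HOMFLYPT relation, applied inside a ball, reduces a link $L$ in
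that ball to $P_L$ times the unknot. It also reduces an arc with a knot $K$ tied
in it to $P_K$ times the unknotted arc. The first fact gives
\[
F(M\sqcup L^0)=P_L(a_0,z_0)\,F(M\sqcup O^0).
\]
So Theorem~\ref{thm:rigidity}(1) yields $F_L=P_L(a_0,z_0)\,\Phi_{\lk(L)}$, which
is the first assertion.

Now suppose that $F_L\neq0$ for some $L$. Let $L\#K$ be obtained by tying a knot
$K$ in $L_1$. By the second fact,
\[
F_{L\#K}=P_K\bigl(a(t_1),z(t_1)\bigr)\,F_L .
\]
On the other hand $\lk(L\#K)=\lk(L)$ and $P_{L\#K}=P_KP_L$. So the first
assertion gives $F_{L\#K}=P_K(a_0,z_0)F_L$. Therefore $P_K(a(t),z(t))$ is
constant on $U$ for every knot $K$.

For the two trefoils,
\[
P_K=1-a^{\pm2}D,\qquad\text{where } D=(a^{-1}-a)^2-z^2 .
\]
Thus $a^2D$ and $a^{-2}D$ are constant. If $D$ is not identically zero, then
$a^4$ is constant. Since $U$ is connected, $a$ is then constant, and hence so are
$D$ and $z$.
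\qed

\medskip
For the Corollary in the Introduction, take $a=t^r$ and $z=t-t^{-1}$ with
$r\ge2$. Then $a$ is not constant and $D$ is not identically zero. So $F=0$.

\begin{rem}
\label{rem:rational}
The proofs use only Taylor series at the points $(t_0,\dots,t_0)$. So they also
apply when the $F_L$ are rational functions whose denominators do not vanish
identically on the diagonal $t_1=\dots=t_\mu$. These are the \emph{persistent}
fractions of \cite{J}. There are only countably many links, so $t_0$ can be
chosen to avoid all the poles and the set where $a^2=1$. The functions
$\Phi_\ell$ are then rational.
\end{rem}

\begin{rem}
\label{rem:continuous}
There are continuous solutions of (I) which are not of the form in the Main
Theorem. Fix generic constants $a,z$ and let $U=\C$. Put $\overline P=\delta P$,
with value $1$ on the empty link. For real $y$, let $L_{\le y}$ be the sublink
formed by the components whose color has real part at most $y$, and let $L_{>y}$
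be the rest. Then
\[
F(L)=\int_0^1\overline P(L_{\le y})\,\overline P(L_{>y})\,dy
\]
is Lipschitz in the colors and satisfies (I). At the colors $(0,1)$ it takes the
value $\delta^2$ on both the Whitehead link and the two-component unlink. These
links have the same linking number but different polynomials $P$.
\end{rem}

\begin{rem}
The proof shows why the Alexander polynomial is exceptional. When $a^2=1$ the
loop value is zero, and $e$ is nilpotent instead of being a multiple of an
idempotent. Lemma~\ref{lem:vanishing} still holds, but the construction of $G_i$
in Lemma~\ref{lem:G} fails. Corollary~\ref{cor:vertex} leaves open the case of
vertex models in which the loop value is nonzero, but $1$ is a multiple
eigenvalue of $\tau$ for every color.
\end{rem}

\begin{thebibliography}{ADO}

\bibitem[A]{A}
F.~Aicardi, \emph{An invariant of colored links via skein relation},
Arnold Math. J. \textbf{2} (2016), 159--169.

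\bibitem[ADO]{ADO}
Y.~Akutsu, T.~Deguchi and T.~Ohtsuki, \emph{Invariants of colored links},
J. Knot Theory Ramifications \textbf{1} (1992), 161--184.

\bibitem[BL]{BL}
J.~S. Birman and X.-S. Lin, \emph{Knot polynomials and Vassiliev's invariants},
Invent. Math. \textbf{111} (1993), 225--270.

\bibitem[C]{C}
J.~H. Conway, \emph{An enumeration of knots and links, and some of their
algebraic properties}, Computational Problems in Abstract Algebra (Oxford, 1967),
Pergamon, Oxford, 1970, 329--358.

\bibitem[F+]{F+}
P.~Freyd, D.~Yetter, J.~Hoste, W.~B.~R. Lickorish, K.~Millett and A.~Ocneanu,
\emph{A new polynomial invariant of knots and links},
Bull. Amer. Math. Soc. \textbf{12} (1985), 239--246.

\bibitem[GP]{GP}
N.~Geer and B.~Patureau-Mirand, \emph{Multivariable link invariants arising from
Lie superalgebras of type I}, J. Knot Theory Ramifications \textbf{19} (2010),
93--115.

\bibitem[H]{H}
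R.~Hartley, \emph{The Conway potential function for links},
Comment. Math. Helv. \textbf{58} (1983), 365--378.

\bibitem[HK]{HK}
J.~Hoste and M.~E. Kidwell, \emph{Dichromatic link invariants},
Trans. Amer. Math. Soc. \textbf{321} (1990), 197--229.

\bibitem[HP]{HP}
J.~Hoste and J.~H. Przytycki, \emph{An invariant of dichromatic links},
Proc. Amer. Math. Soc. \textbf{105} (1989), 1003--1007.

\bibitem[J]{J}
B.~Jiang, \emph{On Conway's potential function for colored links},
arXiv:1407.3081.

\bibitem[Jo]{Jo}
V.~F.~R. Jones, \emph{A polynomial invariant for knots via von Neumann algebras},
Bull. Amer. Math. Soc. \textbf{12} (1985), 103--111.

\bibitem[K]{K}
L.~H. Kauffman, \emph{An invariant of regular isotopy},
Trans. Amer. Math. Soc. \textbf{318} (1990), 417--471.

\bibitem[M]{M}
J.~Murakami, \emph{A state model for the multi-variable Alexander polynomial},
Pacific J. Math. \textbf{157} (1993), 109--135.

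\bibitem[PT]{PT}
J.~H. Przytycki and P.~Traczyk, \emph{Invariants of links of Conway type},
Kobe J. Math. \textbf{4} (1987), 115--139.

\bibitem[RT]{RT}
N.~Yu. Reshetikhin and V.~G. Turaev, \emph{Ribbon graphs and their invariants
derived from quantum groups}, Comm. Math. Phys. \textbf{127} (1990), 1--26.

\bibitem[T]{T}
V.~G. Turaev, \emph{Quantum invariants of knots and $3$-manifolds},
de Gruyter Studies in Mathematics 18, Walter de Gruyter, Berlin, 1994.

\end{thebibliography}

\end{document}
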